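\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\Gt}{G_\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Uals}{\{U_\alpha\}_{\alpha\in\Phi}}
\newcommand{\Defn}[1]{{\boldmath\bfseries #1}}
\newcommand{\oi}[2]{\left]#1,#2\right[}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the double coset decomposition\\
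for involutions of groups with an RGD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gramlich, Horn and M\"uhlherr parametrized the double cosets
$\Gt\backslash G/B$ for a quasi-flip $\theta$ of a group $G$ with an RGD
system, provided that the root groups are uniquely $2$-divisible or that
$\theta$ is a semi-linear flip of a split group. We give a short proof that
treats both cases at once. It rests on a subnormal series of the intersection
of two unipotent radicals, each factor of which consists of one or two root
groups. Neither twisted involutions of Coxeter groups nor Moufang polygons are
needed.
\end{abstract}

\section{Introduction}

The orbits of a symmetric subgroup on a flag variety are governed by the tori
that are stable under the involution. This was shown over the reals by Matsuki
\cite{Mat} and Rossmann \cite{Ros}, over algebraically closed fields by
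Springer \cite{Spr}, over more general fields of characteristic different from
two by Helminck and Wang \cite[Proposition~6.10]{HW}, and for Kac--Moody groups
in characteristic zero by Kac and Wang \cite[Proposition~5.15]{KW}. Gramlich,
Horn and M\"uhlherr \cite[Theorem~7.1]{GHM} found a common generalization for
groups with an RGD system, in which twin apartments take the place of tori.

\bigskip
The aim of this note is a simpler proof of that theorem, which is the first
main result of \cite{GHM}. The results of \cite{GHM} on flip-flop systems and
on finite generation are not treated here. The terminology is explained in
Sections \ref{sec:basics} and \ref{sec:flips}.

\bigskip\noindent{\bf Theorem \ref{thm:main}.}
{\em Let $\theta$ be a quasi-flip of a group $G$ with an RGD system
$(G,\Uals,T)$, and let $\Gt$ be its group of fixed points. Assume that
\begin{itemize}
\item the root groups are uniquely $2$-divisible, or
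\item $G$ is a split algebraic or Kac--Moody group and $\theta$ is a
semi-linear flip.
\end{itemize}
Choose representatives $\Sigma_i$, $i\in I$, for the $\Gt$-orbits of
$\theta$-stable twin apartments, and put
$W_X(\Sigma_i):=\Stab_X(\Sigma_i)/\Fix_X(\Sigma_i)$. Then for each Borel
subgroup $B$ there is a bijection
\[ \Gt\backslash G/B\;\cong\;
   \bigsqcup_{i\in I} W_{\Gt}(\Sigma_i)\backslash W_G(\Sigma_i). \]}

The difficulty is to show that each chamber $c$ lies in a $\theta$-stable twin
apartment. In \cite{GHM} one first descends from $c$ to a spherical Phan
residue, using Springer's normal form for twisted involutions and a study of
$\theta$-codistances (4.2, 4.3, 4.6, 4.8 and 4.9 there). A result of Steinberg
then reduces the problem to residues of rank one and two (6.3, 6.4). These are
handled by separate arguments for Moufang sets, for Moufang polygons and, in
the semi-linear case, for flips of $\mathrm{(P)SL}_2$ (6.10, 6.12, 6.14).

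We stay at the chamber $c$ instead. The twin apartments through $c$ and
$\theta(c)$ form a torsor under the intersection $V$ of the unipotent radicals
of these two chambers, so the obstruction is a class in a first cohomology set
with coefficients in $V$. The group $V$ is a product of finitely many root
groups. Repeatedly removing an extremal root together with its image under the
involution yields an invariant subnormal series of $V$
(Lemma~\ref{lem:series}). The cohomology of each factor vanishes by a one-line
computation.

\bigskip
Solving a cocycle equation in a unipotent group is the classical method for
algebraic groups, see \cite{Spr} and \cite{HW}. Delorme and S\'echerre
\cite[Section~2]{DS} use the same twisting of the involution as we do in order
to find stable apartments in Bruhat--Tits buildings. The square root trick in
Lemma~\ref{lem:H1} also occurs in \cite[Proposition~6.10]{GHM}. The conjugacy
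argument in Proposition~\ref{prop:stable}(2) and the final count of orbits are
those of \cite{HW} and \cite[6.5, 6.6]{GHM}; we reproduce them in full. What is
added here is Lemma~\ref{lem:series}, which makes the classical method work for
arbitrary RGD systems. The usual filtrations of $V$ are not at hand in this
generality, because the axioms demand neither nilpotent root groups nor linear
commutator relations (on the latter point see \cite{Bis}).

\bigskip
One point of interpretation has to be made explicit. A quasi-flip is understood
to respect the RGD system, that is, to map unipotent radicals to unipotent
radicals (Convention~\ref{conv}). The proof in \cite{GHM} uses this tacitly, in
its Lemma~6.5 and wherever $\theta$ is treated as an automorphism of a Moufang
set. Thus Theorem~\ref{thm:main} has the full scope of that proof. The property
is not a formal consequence of the definition, however.
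Section~\ref{sec:supplement}, a supplement on which Theorem~\ref{thm:main} does
not depend, removes the convention if the Coxeter diagram has no isolated
nodes, and more generally if $\theta$ respects the Moufang sets at the isolated
nodes. Involutions that fail even this condition are covered neither here nor
by the argument of \cite{GHM}.

\section{Basics}\label{sec:basics}

\subsubsection*{RGD systems and twin buildings}

We follow \cite[Chapters 5, 6 and 8]{AB}; a summary can be found in
\cite[Section~2]{CM}. Let $(G,\Uals,T)$ be an RGD system of type $(W,S)$, with
twin $BN$-pair $(B_+,B_-,N)$, where $B_\pm=TU_\pm$. Its twin building $\mcC$ is
thick and has halves $\mcC_\pm=G/B_\pm$, distance $\delta$, codistance
$\delta^*$ and fundamental twin apartment $\Sigma_0$. A chamber $x=gB_\eps$ has
the \Defn{Borel subgroup} $B_x:=gB_\eps g^{-1}$ as its stabilizer, and
$U_x:=gU_\eps g^{-1}$ is its \Defn{unipotent radical}.

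We identify $\Phi$ with the set of twin roots of $\Sigma_0$, and put
$U_\Psi:=\gen{U_\alpha\mid\alpha\in\Psi}$ for $\Psi\subseteq\Phi$. For
$x\in\Sigma_0$, the group $U_x$ is generated by the $U_\alpha$ with
$x\in\alpha$. Two distinct roots $\alpha,\beta$ form a prenilpotent pair if
$\alpha\cap\beta$ meets both halves of $\Sigma_0$. For such a pair the
commutator axiom reads
\begin{equation}\label{eq:comm}
 [U_\alpha,U_\beta]\le U_{\oi{\alpha}{\beta}},\qquad\text{where}\quad
 \oi{\alpha}{\beta}:=\{\gamma\in\Phi\setminus\{\alpha,\beta\}\mid
 \alpha\cap\beta\subseteq\gamma\}.
\end{equation}
By conjugation, this notation carries over to every twin apartment $\Sigma$.
We use the following textbook facts.

\begin{itemize}
\item[(F1)] Any two chambers lie in a twin apartment, and two opposite chambers
lie in exactly one. If $d,e\in\Sigma$ are opposite, then each twin root of
$\Sigma$ contains exactly one of them, and $\delta(c,e)=\delta^*(c,d)$ for all
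$c\in\Sigma$ in the same half as $e$ \cite[Section~5.8]{AB}.

\item[(F2)] The group $G$ is transitive on twin apartments, with
$\Stab_G(\Sigma_0)=N$ and $\Fix_G(\Sigma_0)=T$, and $N/T$ is sharply transitive
on each half of $\Sigma_0$. The group $U_x$ is sharply transitive on the twin
apartments containing $x$ \cite[Section~6.3 and Corollary~8.32]{AB}.

\item[(F3)] Let $(c_0,\dots,c_n)$ be a minimal gallery in $\Sigma$, let
$w=\delta(c_0,c_n)$, and let $\alpha_i$ be the twin root of $\Sigma$ containing
$c_{i-1}$ but not $c_i$. Then multiplication is a bijection from
$U_{\alpha_1}\times\dots\times U_{\alpha_n}$ onto a subgroup $U_w$
\cite[Corollary~8.34]{AB}. This subgroup is transitive on the chambers at
distance $w$ from $c_0$; that is the Bruhat decomposition in the form
$BwB=U_wwB$.
\end{itemize}

\subsubsection*{Intersections of unipotent radicals}

The following lemma is well known.

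\begin{lemma}\label{lem:V}
Let $c,d$ be chambers in different halves of a twin apartment $\Sigma$, and let
$V:=U_c\cap U_d$. The twin roots of $\Sigma$ containing $c$ and $d$ can be
numbered $\alpha_1,\dots,\alpha_n$ so that:
\begin{enumerate}
\item $\oi{\alpha_i}{\alpha_j}\subseteq\{\alpha_k\mid i<k<j\}$ for $i<j$;
\item multiplication $U_{\alpha_1}\times\dots\times U_{\alpha_n}\to V$ is a
bijection.
\end{enumerate}
Moreover, $V$ is sharply transitive on the twin apartments containing $c$
and $d$.
\end{lemma}

\begin{proof}
Let $(c=c_0,\dots,c_n)$ be a minimal gallery to the chamber of $\Sigma$
opposite $d$, and use the notation of (F3). A minimal gallery crosses no wall
twice, so by (F1) the $\alpha_i$ are exactly the twin roots containing $c$ and
$d$. For $i<j$, a twin root containing $\alpha_i\cap\alpha_j$ contains
$c_{i-1}$ and the chamber opposite $c_j$. Its wall is therefore crossed between
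$c_{i-1}$ and $c_j$, which gives (1).

We have $U_w\le V$. If a twin apartment $\Sigma'$ contains $c$ and $d$, then
its chamber opposite $d$ has distance $w$ from $c$. That chamber is thus $vc_n$
for some $v\in U_w$, and $\Sigma'=v\Sigma$ by (F1). So $U_w$ is transitive on
these twin apartments, while $V$ acts freely on them by (F2). Hence $V=U_w$,
and the remaining claims follow.
\end{proof}

Every twin root $\alpha$ occurs in the case $n=1$ of the lemma. Consequently
\begin{equation}\label{eq:rootgroup}
 U_\alpha=\bigcap_{x\in\alpha}U_x .
\end{equation}

\section{Quasi-flips}\label{sec:flips}

\begin{defn}[{\cite[Definition~3.5]{GHM}}]\label{def:flip}
A \Defn{quasi-flip} of $G$ is an automorphism $\theta$ with $\theta^2=\id$ that
maps $B_+$ to a conjugate of $B_-$.
\end{defn}

Borel subgroups are self-normalizing. So for each chamber $x$ there is a unique
chamber $\theta(x)$ in the other half of $\mcC$ with stabilizer $\theta(B_x)$.
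This defines an involution of $\mcC$ with $\theta(gx)=\theta(g)\theta(x)$. It
preserves residues, since the residues through $x$ are the orbits of $x$ under
the overgroups of $B_x$.

It also preserves opposition. Indeed, by the Birkhoff decomposition the
$B_x$-orbits on the other half are the fibres of $\delta^*(x,\cdot)$. On a
panel this function is constant apart from one chamber, at which its value is
longer. By thickness, $y$ is therefore opposite $x$ if and only if each panel
through $y$ contains a second chamber of $B_xy$, and this condition is
$\theta$-invariant. It follows that $\theta$ permutes the twin apartments and
the twin roots.

\begin{convention}\label{conv}
Except in Section~\ref{sec:supplement}, quasi-flips are understood to respect
the RGD system: $\theta(U_+)$ is conjugate to $U_-$. Equivalently,
$\theta(U_x)=U_{\theta(x)}$ for all chambers $x$.
\end{convention}

By \eqref{eq:rootgroup} we then have $\theta(U_\alpha)=U_{\theta(\alpha)}$ for
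all twin roots $\alpha$.

\subsubsection*{Semi-linear flips}

Let $G$ be a split algebraic or Kac--Moody group over a field $\F$. Its root
groups $U_\alpha$, $\alpha\in\Phi$, are one-dimensional $\F$-vector spaces, and
$N$ permutes them by linear maps. A linear flip in the sense of
\cite[Definition~6.13]{GHM} has a standard decomposition (inner, sign,
diagonal, graph; see \cite[Theorem~4.1]{Cap}) with trivial field automorphisms.
A \Defn{semi-linear flip} is obtained by composing a linear flip with a
non-trivial involution $\sigma$ of $\F$. It is thus a quasi-flip of the form
\begin{equation}\label{eq:semi}
 \theta=\Inn(g)\circ\theta_0,
\end{equation}
where $g\in G$, and where $\theta_0$ interchanges $B_+$ and $B_-$ and permutes
the $U_\alpha$, $\alpha\in\Phi$, by $\sigma$-semi-linear maps. This is all we
shall use.

The form \eqref{eq:semi} implies Convention~\ref{conv}, and it is retained when
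$\theta$ is composed with inner automorphisms on either side. It also gives
$\theta(\Sigma_0)=g\Sigma_0$. So if a quasi-flip of this form stabilizes
$\Sigma_0$, then $g\in N$, and the quasi-flip itself permutes the $U_\alpha$ by
$\sigma$-semi-linear maps.

\section{$\theta$-stable twin apartments}\label{sec:stable}

\begin{defn}
Let $\eta$ be an automorphism of a group $A$ with $\eta^2=\id$. We write
$H^1(\eta,A)=1$ if every $a\in A$ with $\eta(a)=a^{-1}$ has the form
$a=v\eta(v)^{-1}$ with $v\in A$. The group $A$ is \Defn{uniquely $2$-divisible}
if each of its elements has exactly one square root.
\end{defn}

The first lemma collects standard facts; compare \cite[I.5]{Ser}.

\begin{lemma}\label{lem:H1}
Each of the following conditions implies $H^1(\eta,A)=1$.
\begin{enumerate}
\item $A=A_1\times A_2$, and $\eta$ interchanges the two factors.
\item $A$ is uniquely $2$-divisible.
\item $A$ is an $\F$-vector space, and $\eta$ is $\sigma$-semi-linear for a
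non-trivial involution $\sigma$ of $\F$.
\item $A$ has an $\eta$-stable normal subgroup $A'$ with $H^1(\eta,A')=1$ and
$H^1(\eta,A/A')=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta(a)=a^{-1}$.

(1) If $a=a_1a_2$ with $a_i\in A_i$, then $a_2=\eta(a_1)^{-1}$. Take $v=a_1$.

(2) Take $v$ with $v^2=a$. Then $\eta(v)^{-1}$ is also a square root of $a$,
so it equals $v$.

(3) Choose $t\ne t^\sigma$ and put $\kappa=t/(t-t^\sigma)$, so that
$\kappa+\kappa^\sigma=1$. Then $v=\kappa a$ satisfies $v-\eta(v)=a$.

(4) There is $v\in A$ with $a':=v^{-1}a\eta(v)\in A'$. As $\eta$ inverts $a'$,
we have $a'=v'\eta(v')^{-1}$ for some $v'\in A'$. Hence
$a=vv'\eta(vv')^{-1}$.
\end{proof}

The second lemma is the key step. It requires no hypothesis on the root groups.

\begin{lemma}\label{lem:series}
Let $\eta$ be a quasi-flip that stabilizes a twin apartment $\Sigma$, and let
$c\in\Sigma$. Then there is a series of $\eta$-stable subgroups
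\[ U_c\cap U_{\eta(c)}=V_0\trianglerighteq V_1\trianglerighteq\dots
   \trianglerighteq V_m=1 \]
in which each factor is $\eta$-equivariantly isomorphic, for some twin root
$\alpha$ of $\Sigma$, either to $U_\alpha$ with $\eta(\alpha)=\alpha$, or to
$U_\alpha\times U_{\eta(\alpha)}$ with $\eta$ interchanging the two factors.
\end{lemma}

\begin{proof}
Let $\Psi_0$ be the set of twin roots of $\Sigma$ containing $c$ and $\eta(c)$,
ordered as in Lemma~\ref{lem:V}. Call $\Psi\subseteq\Psi_0$ \emph{closed} if it
contains $\oi{\beta}{\gamma}$ for all distinct $\beta,\gamma\in\Psi$. Call a
root of $\Psi$ \emph{extremal} if it lies in none of these intervals. By
Lemma~\ref{lem:V}(1), the set $\Psi_0$ is closed, and the first root of any
non-empty closed set is extremal.

Let $E$ be a set of extremal roots of a closed set $\Psi$. Then
$\Psi\setminus E$ is closed, and \eqref{eq:comm} gives
\[ [U_\beta,U_\gamma]\le U_{\Psi\setminus E}
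   \qquad\text{for all distinct }\beta,\gamma\in\Psi . \]
Hence $U_{\Psi\setminus E}$ is normal in $U_\Psi$, and multiplication induces a
surjective homomorphism
\begin{equation}\label{eq:quot}
 \prod_{\alpha\in E}U_\alpha\longrightarrow U_\Psi/U_{\Psi\setminus E}
\end{equation}
defined on the direct product. Removing first roots one at a time, we see that
the group of any closed set is the ordered product of its root groups. This
applies to $\Psi\setminus E$, so the uniqueness in Lemma~\ref{lem:V}(2) shows
that \eqref{eq:quot} is also injective.

The involution $\eta$ permutes $\Psi_0$. It preserves intervals, as these are
defined by inclusion. Given a non-empty closed $\eta$-stable set $\Psi_k$, let
$\alpha$ be its first root. Then $\alpha$ is extremal, and hence so is
$\eta(\alpha)$. The set $\Psi_{k+1}:=\Psi_k\setminus\{\alpha,\eta(\alpha)\}$ is
again closed and $\eta$-stable. By \eqref{eq:quot}, the groups
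$V_k:=U_{\Psi_k}$ form the required series.
\end{proof}

\begin{example}
Let $\eta$ be a polarity of a Moufang $n$-gon that fixes a chamber and
stabilizes an apartment through it. Then
$V_0=U_{\alpha_1}\cdots U_{\alpha_n}$ and $\eta(\alpha_i)=\alpha_{n+1-i}$, and
the series strips off root groups from both ends. This is the situation of
\cite[Proposition~6.12]{GHM}. In general $\eta$ need neither preserve nor
reverse the order of $\Psi_0$.
\end{example}

\begin{prop}\label{prop:stable}
Let $\theta$ be a quasi-flip of $G$. Assume that the root groups are uniquely
$2$-divisible, or that $G$ is split and $\theta$ has the form \eqref{eq:semi}.
Let $c$ be a chamber.
\begin{enumerate}
\item Some $\theta$-stable twin apartment contains $c$.
\item The stabilizer of $c$ in $\Gt$ is transitive on the $\theta$-stable twin
apartments containing $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of twin apartments containing $c$ and $\theta(c)$,
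and let $V:=U_c\cap U_{\theta(c)}$. Both are $\theta$-stable. The set
$\mathcal A$ is non-empty by (F1), and $V$ is sharply transitive on it by
Lemma~\ref{lem:V}.

(1) After conjugating $\theta$ and translating $c$ by an element of $G$, we may
assume $\Sigma_0\in\mathcal A$. Write $\theta(\Sigma_0)=u\Sigma_0$ with
$u\in V$. Applying $\theta$ gives $\Sigma_0=\theta(u)u\Sigma_0$, so
$\theta(u)=u^{-1}$. Therefore $\eta:=\Inn(u^{-1})\circ\theta$ is again a
quasi-flip. It acts on chambers by $\eta(x)=u^{-1}\theta(x)$ and satisfies
\[ \eta(\Sigma_0)=\Sigma_0,\qquad \eta(c)=\theta(c),\qquad \eta(u)=u^{-1}. \]

Consider the series of $V$ given by Lemma~\ref{lem:series}. Lemma~\ref{lem:H1}(1)
applies to its factors $U_\alpha\times U_{\eta(\alpha)}$. To its factors
$U_\alpha$ we apply Lemma~\ref{lem:H1}(2) if the root groups are uniquely
$2$-divisible. Otherwise $\eta$ has the form \eqref{eq:semi} and stabilizes
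$\Sigma_0$, so Lemma~\ref{lem:H1}(3) applies. By Lemma~\ref{lem:H1}(4) we
obtain $H^1(\eta,V)=1$. Thus $u=v\eta(v)^{-1}$ for some $v\in V$, and
\[ \theta(v\Sigma_0)=u\,\eta(v\Sigma_0)=u\,\eta(v)\Sigma_0=v\Sigma_0 . \]
This twin apartment contains $vc=c$.

(2) Two $\theta$-stable twin apartments $\Sigma,\Sigma'$ containing $c$ belong
to $\mathcal A$, so $\Sigma'=u\Sigma$ for a unique $u\in V$. Applying $\theta$
gives $\Sigma'=\theta(u)\Sigma$, whence $\theta(u)=u$.
\end{proof}

\section{Applications}

\subsection{The double coset decomposition}

\begin{theorem}[{\cite[Theorem~7.1]{GHM}}]\label{thm:main}
Let $\theta$ be a quasi-flip of a group $G$ with an RGD system $(G,\Uals,T)$,
and let $\Gt$ be its group of fixed points. Assume that
\begin{itemize}
\item the root groups are uniquely $2$-divisible, or
\item $G$ is a split algebraic or Kac--Moody group and $\theta$ is a
semi-linear flip.
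\end{itemize}
Choose representatives $\Sigma_i$, $i\in I$, for the $\Gt$-orbits of
$\theta$-stable twin apartments, and put
$W_X(\Sigma_i):=\Stab_X(\Sigma_i)/\Fix_X(\Sigma_i)$. Then for each Borel
subgroup $B$ there is a bijection
\[ \Gt\backslash G/B\;\cong\;
   \bigsqcup_{i\in I} W_{\Gt}(\Sigma_i)\backslash W_G(\Sigma_i). \]
\end{theorem}

\begin{proof}
Identify $G/B$ with a half $\mcC_\eps$, and consider the natural map
\[ \bigsqcup_{i\in I}\Stab_{\Gt}(\Sigma_i)\backslash(\Sigma_i\cap\mcC_\eps)
   \longrightarrow \Gt\backslash\mcC_\eps . \]
It is surjective by Proposition~\ref{prop:stable}(1). Suppose that $hx=y$ with
$x\in\Sigma_i$, $y\in\Sigma_j$ and $h\in\Gt$. By
Proposition~\ref{prop:stable}(2), some $k\in\Gt$ fixes $y$ and maps $h\Sigma_i$
to $\Sigma_j$. Then $i=j$, and $kh\in\Stab_{\Gt}(\Sigma_i)$ maps $x$ to $y$. So
the map is injective. Finally, by (F2) the choice of a base chamber identifies
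$\Sigma_i\cap\mcC_\eps$ with $W_G(\Sigma_i)$, on which $\Stab_{\Gt}(\Sigma_i)$
acts through left multiplication by the subgroup $W_{\Gt}(\Sigma_i)$.
\end{proof}

\subsection{Involutions that do not respect the RGD system}
\label{sec:supplement}

We end by going beyond the scope of the proof in \cite{GHM}. In this section a
quasi-flip is only required to satisfy Definition~\ref{def:flip}.

\begin{example}
Let $G=\mathrm{SL}_2(\F_3)\times\mathbb Z/3$, with the usual root groups in the
first factor, and let $\chi:\mathrm{SL}_2(\F_3)\to\mathbb Z/3$ be a surjective
homomorphism. Then $(g,z)\mapsto(g,\chi(g)-z)$ is a quasi-flip that moves $U_+$
out of the first factor. So it violates Convention~\ref{conv}.
\end{example}

Recall that $U_\alpha$ fixes the twin root $\alpha$ and its interior panels
chamberwise. It is sharply transitive on the twin apartments containing
$\alpha$, and on $P\setminus\alpha$ for each boundary panel $P$; see
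\cite[Chapter~8]{AB}. If $P\cap\alpha=\{x\}$, then $U_x$ and $U_\alpha$ induce
the same permutation group $U_x^P$ on $P$. We say that $\theta$ \Defn{respects
the Moufang set} $P$ if it transports $U_x^P$ to $U_{\theta(x)}^{\theta(P)}$
for all $x\in P$.

Semi-linear flips always satisfy Convention~\ref{conv}, so only the other case
has to be considered.

\begin{prop}
Let the root groups be uniquely $2$-divisible, and let $\theta$ be as in
Definition~\ref{def:flip}. If the Coxeter diagram has isolated nodes, assume
that $\theta$ respects the Moufang sets on the panels of those types. Then the
conclusions of Proposition~\ref{prop:stable} and Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
The kernel $Z\le T$ of the action on $\mcC$ is $\theta$-stable. It centralizes
the root groups, because $[Z,U_\alpha]\le Z\cap U_\alpha=1$. The group $G/Z$
inherits an RGD system with the same twin building and isomorphic root groups.

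We first show that Convention~\ref{conv} holds in $G/Z$. It suffices to prove
$\theta(U_\alpha)\le U_\beta Z$ for each twin root $\alpha$, where
$\beta=\theta(\alpha)$, and we may assume $\beta\in\Phi$. An element of
$\theta(U_\alpha)$ fixes $\beta$ and its interior panels chamberwise. It
therefore equals $bt$, where $b\in U_\beta$ and where $t\in T$ fixes these
panels chamberwise. If $t$ acts trivially on a boundary panel of
$\gamma\in\Phi$, then it centralizes $U_\gamma$, which acts faithfully on that
panel. This happens for all $\gamma\neq\pm\beta$, since one of any two opposite
boundary panels of $\gamma$ is interior to $\beta$.

If the reflection in $\beta$ is not central in $W$, then $U_{\pm\beta}$ lie in
the group generated by the other root groups, because
$\gen{U_\gamma,U_{-\gamma}}$ contains an element inducing the reflection in
$\gamma$. If it is central, then the boundary panels of $\beta$ have isolated
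type. By hypothesis $t$ acts on such a panel as an element of $U_\beta$, and
hence trivially, as it fixes two chambers. In both cases $t$ centralizes
$U_\Phi$, which is transitive on each half of $\mcC$. So $t\in Z$.

Proposition~\ref{prop:stable} now applies to $G/Z$, and its part (1) is the
same statement for $G$. For part (2), let $V$ be the image of
$U_c\cap U_{\theta(c)}$ in $G/Z$. We must lift each element of its fixed group
$V_\theta$ to $\Gt$. If $v\in U_c\cap U_{\theta(c)}$ and $\theta(v)\in vZ$,
then $v$ commutes with $\theta(v)$, so $v\theta(v)\in\Gt\cap v^2Z$. It is thus
enough to show that $V_\theta$ is generated by the squares of its elements.

Let $A\trianglerighteq A'$ be consecutive terms of the series of $V$ from
Lemma~\ref{lem:series}, taken for $\eta=\theta$ and a $\theta$-stable twin
apartment through $c$. Then $H^1(\theta,A')=1$ by Lemma~\ref{lem:H1}. So if a
coset $aA'$ is $\theta$-fixed, we can write $a^{-1}\theta(a)=a'\theta(a')^{-1}$
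with $a'\in A'$, and $aa'$ is $\theta$-fixed. This shows
$A_\theta/A'_\theta\cong(A/A')_\theta$. The latter group is isomorphic to a
root group or to the fixed group of $\theta$ in a root group, so each of its
elements is a square in it. Induction along the series proves part (2). The
proof of Theorem~\ref{thm:main} then applies unchanged.
\end{proof}

\end{document}
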